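\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\s}{\mathcal S}
\newcommand{\T}{\mathcal T_*}
\newcommand{\Tf}{\mathcal T_*^{\mathrm{fin}}}
\newcommand{\HZ}{H\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Map}{\operatorname{Map}_*}
\newcommand{\Si}{\Sigma^\infty}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\cov}[1]{\langle #1\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}

\title{Cross effects and automatic excision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the cotriple Taylor tower $\{\Gamma_nF\}$ with Goodwillie's tower $\{P_nF\}$ for an arbitrary homotopy functor $F$ from a pointed category to spectra. On double suspensions, the fiber of $\Gamma_nF\to P_nF$ is always built from Eilenberg--Mac Lane spectra, so the towers agree there at every positive chromatic height. It follows that a functor to spaces whose mod $p$ homology has degree $n$ is, after double suspension, stably $n$-excisive mod $p$. In particular, every wedge-preserving functor of spaces is then a smash product, up to mod $p$ homology. It also follows that the $T(h)$-local Taylor tower of any functor of finite complexes is determined by the restriction of the functor to wedges of $2$-spheres. We prove an unbased version of the comparison, which corrects a theorem of Bauer, Johnson and McCarthy, and we show that the hypotheses cannot be dropped.
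\end{abstract}

\maketitle

\section{Introduction}

There are two ways for a homotopy functor to resemble a polynomial. In Goodwillie's calculus \cite{G3}, a functor is \emph{$n$-excisive} if it turns strongly cocartesian $(n+1)$-cubes into cartesian ones. In the older theory of Eilenberg and Mac Lane \cite{EM}, it has \emph{degree $n$} if its $(n+1)$st cross effect vanishes. For $n=1$ the first condition is the excision axiom and the second is the finite wedge axiom. A functor $F$ to spectra has a universal approximation of each kind, and there is a map $\Gamma_nF\to P_nF$ from the degree $n$ approximation to the $n$-excisive one.

Johnson and McCarthy \cite{JM} constructed $\Gamma_nF$ from a cotriple for functors to abelian categories. Mauer-Oats \cite{MO} carried the construction to based spaces, and Bauer, Johnson and McCarthy \cite{BJM} to simplicial model categories without basepoints. These authors show that $\Gamma_nF\simeq P_nF$ when $F$ commutes with geometric realizations. That hypothesis lets one resolve a pushout by coproducts. Without it there is no evident relation between the towers. The value $\Gamma_nF(X)$ involves only wedges of copies of $X$, while $P_nF(X)$ involves only wedges of very high suspensions of $X$. The towers do differ: the example in \cite[6.12]{BJM} sends a space to the Eilenberg--Mac Lane spectrum of its first homology group.

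We show that on double suspensions every difference between the towers is of this algebraic kind. Call a spectrum \emph{$\HZ$-cellular} if it can be built from shifts of $\HZ$ by colimits. Such spectra are acyclic for the Morava $K$-theories $K(h)$ and the telescopes $T(h)$, $1\le h<\infty$. We write $\s$ for spectra, $\T$ for based spaces and $\Tf$ for finite based complexes. In the next four statements, $\C$ is any pointed $\infty$-category with finite colimits.

\medskip\noindent{\bf Theorem \ref{t:compare}.} {\it For every functor $F:\C\to\s$, every object $X$ and every $n$, the fiber of
\[\Gamma_nF(\Sigma^2X)\to P_nF(\Sigma^2X)\]
is $\HZ$-cellular. If $\C=\Tf$, the same holds at every simply connected finite co-H-space.}
\medskip

The functor is not assumed to be finitary, analytic or bounded below. In many situations the error term is forced to vanish, and then excision is a consequence of the degree condition alone.

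\medskip\noindent{\bf Theorem \ref{t:null}.} {\it Let $F:\C\to\s$ have degree $n$, and suppose that its values receive no essential maps from shifts of $\HZ$, for instance because they are $K(h)$-local or $T(h)$-local. Then $F\circ\Sigma^2$ is $n$-excisive, and the sequence $F\to T_nF\to T_n^2F\to\cdots$ that defines $P_nF$ is constant from $T_n^2F$ on.}
\medskip

For functors to spaces no condition on the values is needed.

\medskip\noindent{\bf Theorem \ref{t:spaces}, Corollary \ref{c:wedge}.} {\it Let $F:\C\to\T$ be a functor whose mod $p$ homology has degree $n$. Then $X\mapsto\Si F(\Sigma^2X)/p$ is $n$-excisive. If $F:\Tf\to\T$ preserves finite wedges, then the assembly map
\[F(S^2)\wedge X\to F(S^2\wedge X)\]
is a mod $p$ homology isomorphism for all $X$ and $p$. It is an equivalence if the values of $F$ have finitely generated homology groups.}
\medskip

Theorem \ref{t:compare} also gives information about Goodwillie's tower itself. The derivatives of a functor are defined by its behavior on highly connected spaces. At positive height they are nevertheless determined by its behavior on wedges of $2$-spheres. This is the case $X=S^0$ of the following identity theorem.

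\medskip\noindent{\bf Theorem \ref{t:identity}.} {\it Let $E$ be a spectrum with $E\wedge\HZ\simeq *$, and let $\alpha$ be a natural transformation of functors $\C\to\s$. If $\alpha$ is an $E$-equivalence at every finite wedge of copies of $\Sigma^2X$, then $P_n\alpha$ is an $E$-equivalence at $K\wedge X$ for all $n$ and all $K\in\Tf$.}
\medskip

In the unbased setting, Theorems 6.9 and 6.13 of \cite{BJM} assert that for any functor the towers agree at the initial object. In their notation, $\Gamma_n^\beta F(Y)\simeq P_nF(Y)$ for every $\beta:Y\to B$. Example \ref{e:counter} shows that this is not true in the generality stated. The following replacement holds for all functors.

\medskip\noindent{\bf Theorem \ref{t:unbased}.} {\it Let $\C$ have finite colimits, let $F:\C_{/B}\to\s$ be a functor, and let $\beta:Y\to B$ be a double fiberwise suspension. Then the fiber of $\Gamma_n^\beta F(Y)\to P_nF(Y)$ is $\HZ$-cellular.}
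\medskip

Every $\HZ$-module occurs as the fiber in Theorem \ref{t:compare}, and a single suspension is not enough (Example \ref{e:sharp}). The co-H hypothesis is necessary at each prime, no matter how highly connected the space is.

\medskip\noindent{\bf Theorem \ref{t:converse}.} {\it Let $X$ be a simply connected finite complex such that $X_{(p)}$ is not a co-H-space for some prime $p$. Then there is a degree $1$ functor $F:\Tf\to\s$ with trivial Goodwillie tower for which $F(X)$ is a nontrivial wedge of sphere spectra.}
\medskip

The positive results all come from Theorem \ref{t:main}, an analogue of Hadamard's lemma. Modulo $\HZ$-cellular functors, and on simply connected suspensions, the fiber of $F\to P_nF$ is built from diagonals of functors that are reduced in each of $n+1$ variables. We reduce this to the functors $\Si\Map(\Sigma L,-)$. These commute with realizations of highly connected spaces, and we show that passing to a highly connected cover costs only terms of the two permitted kinds.

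Several earlier ideas are related to ours. Bousfield \cite{Bo} and Dror Farjoun \cite{DF} found Eilenberg--Mac Lane error terms in the failure of localization functors to preserve fibrations. The spiral sequence of Dwyer, Kan and Stover \cite{DKS}, developed in \cite{Ps,Ba,BP}, expresses algebraically the failure of a product-preserving presheaf to take suspensions to loop spaces. For functors of degree $1$, Theorem \ref{t:compare} is close to a restatement of that phenomenon, although our proof does not use it. The passage to highly connected covers is the device by which Eldred, Heuts, Mathew and Meier \cite{EHMM} show that the Bousfield--Kuhn functor preserves realizations. Theorem \ref{t:spaces} depends on the theorem of Hopkins and Ravenel \cite{HR} that suspension spectra are harmonic.

Section 2 collects the facts we need about the two towers. Section 3 analyzes the remainder in Goodwillie's tower, and section 4 deduces the comparison and identity theorems. Automatic excision is the subject of section 5. Section 6 shows that the hypotheses are needed.

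\section{Prerequisites}

This section fixes notation, recalls the two towers and the known comparison between them, and introduces the spectra that appear as error terms.

\subsection{The setting.}
Categories are $\infty$-categories, and limits, colimits and fibers are the homotopy invariant ones. Homotopy functors of model categories give functors in this sense. We form functor categories in a larger universe when necessary. A functor is \emph{reduced} if it preserves the terminal object. A class of spectra, or of functors to $\s$, is \emph{localizing} if it is closed under equivalence, desuspension and small colimits. Such a class is also closed under extensions, retracts and smashing with a fixed spectrum.

For a based space $X$, we write $X\cov m$ for its $m$-connected cover and $X_0$ for the component of the basepoint. A pointed category with finite colimits is tensored over $\Tf$, and $K\wedge X$ preserves finite colimits in each variable. Throughout, $n\geq0$ is an integer.

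\subsection{The two towers.}
Let $\A$ be a category with a terminal object $B$. A functor $H:\A^{n+1}\to\s$ is \emph{multireduced} if it vanishes whenever one of its arguments is $B$.

\begin{defn}
Let $\N_n(\A)$ be the localizing class generated by the diagonals $X\mapsto H(X,\dots,X)$ of multireduced functors $H:\A^{n+1}\to\s$.
\end{defn}

Suppose that $\A$ has finite coproducts, and let $F:\A\to\s$. Following \cite{BJM}, the cross effect $cr_{n+1}F(X_0,\dots,X_n)$ is the total fiber of the cube obtained from $F(X_0\amalg\dots\amalg X_n)$ by applying the maps $X_i\to B$. The functor $F$ has \emph{degree $n$} if $cr_{n+1}F\simeq *$. The functor $cr_{n+1}$ is right adjoint to the diagonal on multireduced functors. The associated cotriple is $\perp_{n+1}$, and $\Gamma_nF$ is defined by the cofiber sequence
\[|\perp_{n+1}^{\bullet+1}F|\to F\to\Gamma_nF.\]

\begin{lem}\label{l:gamma}
Let $\A$ have finite coproducts and a terminal object.
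\begin{enumerate}
\item The map $F\to\Gamma_nF$ is the universal map to a degree $n$ functor. Its fiber lies in $\N_n(\A)$, and $\Gamma_n$ annihilates $\N_n(\A)$.
\item The construction $\Gamma_n$ commutes with colimits, with smashing with a spectrum, and with precomposition by reduced functors that preserve finite coproducts.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\s$ is stable, $cr_{n+1}$ commutes with colimits. The augmented simplicial object $\perp_{n+1}^{\bullet+1}F\to F$ splits after applying $cr_{n+1}$, so $\Gamma_nF$ has degree $n$. Each $\perp^{k+1}_{n+1}F$ is the diagonal of a multireduced functor. By adjunction, the mapping spectrum from a member of $\N_n(\A)$ to a degree $n$ functor is trivial. Thus $F\to\Gamma_nF$ is characterized as the map to a degree $n$ functor with fiber in $\N_n(\A)$, and (1) follows. The operations in (2) preserve both degree $n$ functors and the classes $\N_n$.
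\end{proof}

Now let $\A$ have finite colimits. For a finite set $U$, the join $X*U$ is the coproduct under $X$ of $U$ copies of $B$. If $\A$ is pointed and $U\neq\emptyset$, it is a wedge of $|U|-1$ copies of $\Sigma X$. One sets
\[T_nF(X)=\lim_{\emptyset\ne U\subseteq\{0,\dots,n\}}F(X*U),\qquad P_nF=\operatorname{colim}_kT_n^kF.\]
We write $R_nF$ for the fiber of $F\to P_nF$. We use the following facts from \cite{G3}; see also \cite[\S6.1]{HA}.
\begin{enumerate}
\item[(G1)] The functor $P_nF$ is $n$-excisive, and $F\to T_nF$ is an equivalence if $F$ is $n$-excisive. Both $P_n$ and $R_n$ commute with colimits, with smashing with a spectrum, and with precomposition by reduced functors that preserve pushouts.
\item[(G2)] The construction $P_n$ annihilates $\N_n(\A)$ (\cite[Lemma 3.1]{G3}).
\item[(G3)] Let $F$ be a functor on $\Tf$, or a functor on $\T$ or $\s$ that preserves filtered colimits. For $r\geq1$, the fiber $D_rF$ of $P_rF\to P_{r-1}F$ has the form $(\partial_rF\wedge X^{\wedge r})_{h\Sigma_r}$, and its $r$th cross effect is $\partial_rF\wedge X_1\wedge\dots\wedge X_r$. The functor $P_0F$ is constant with value $F(*)$.
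\end{enumerate}

The cubes that define cross effects are strongly cocartesian, so $P_nF$ has degree $n$. Applying $\Gamma_n$ to $R_nF\to F\to P_nF$ therefore gives a fiber sequence
\begin{equation}\label{e:fiber}
\Gamma_nR_nF\to\Gamma_nF\to P_nF.
\end{equation}

\subsection{Functors that commute with realizations.}
The next lemma is the pointed case of \cite[Theorem 6.5]{BJM}; compare \cite{MO}. We include a short proof.

\begin{lem}\label{l:real}
Let $\A$ be pointed, with finite colimits and realizations. If $G:\A\to\s$ commutes with realizations, then $R_nG\in\N_n(\A)$.
\end{lem}

\begin{proof}
By (G2), the map $G\to\Gamma_nG$ is a $P_n$-equivalence. By Lemma \ref{l:gamma} it suffices to show that $D=\Gamma_nG$ is $n$-excisive. The functor $D$ commutes with realizations, because $\perp_{n+1}$ preserves this property.

A strongly cocartesian $(n+1)$-cube is obtained by pushout from maps $X\to X_i$, $0\le i\le n$. Resolve $X_i$ under $X$ by the bar construction, whose $k$-simplices are $X\vee Y_i$ with $Y_i=X^{\vee k}\vee X_i$. This writes the cube as a realization of cubes of the form $S\mapsto X\vee\bigvee_{i\in S}Y_i$. The total cofiber of $D$ on such a split cube is a retract of $cr_{n+1}D(X\vee Y_0,Y_1,\dots,Y_n)$, which is trivial.
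\end{proof}

\begin{ex}\label{e:real}
We apply the lemma in two cases.
\begin{enumerate}
\item The functor $\Si\Oi$ commutes with realizations of connective spectra \cite[1.4.3.9]{HA}.
\item For $K\in\Tf$, put $G_K=\Si\Map(K,-)$. If $m\geq0$ and $\dim K\le m+1$, then $G_K$ commutes with realizations of $m$-connected based spaces. This follows by induction from the fiber sequences $\Map(K'\cup e^j,X)\to\Map(K',X)\to\Omega^{j-1}X$. Their bases are connected, and realization preserves fiber sequences with connected bases \cite[5.5.6.17]{HA}.
\end{enumerate}
\end{ex}

\subsection{Cellular and null spectra.}

\begin{defn}
A spectrum is \emph{$\HZ$-cellular} if it lies in the localizing class generated by $\HZ$. A spectrum $Z$ is \emph{$\HZ$-null} if $[\Sigma^k\HZ,Z]=0$ for all integers $k$.
\end{defn}

We abbreviate these terms to cellular and null. All $\HZ$-modules are cellular. Null spectra are closed under shifts and limits. A spectrum that is both cellular and null is trivial.

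\begin{ex}\label{e:null}
If $E\wedge\HZ\simeq *$, then cellular spectra are $E$-acyclic and $E$-local spectra are null. This applies to $K(h)$ and $T(h)$ for $1\le h<\infty$.

For any based space $Y$ and prime $p$, the spectrum $\Si Y/p$ is null. Indeed, Hopkins and Ravenel \cite{HR} prove that $Z=(\Si Y)_{(p)}$ is local with respect to $\bigvee_{0\le h<\infty}K(h)$. The spectrum $H\Fp$ is acyclic for this wedge, and maps from shifts of $\HZ$ to $Z/p$ correspond to maps from shifts of $H\Fp$ to $Z$.
\end{ex}

\section{The remainder in Goodwillie's tower}

Our aim here is to extend Lemma \ref{l:real} to all functors, at the price of enlarging the class $\N_n$.

\begin{defn}
Let $\A$ have a terminal object. A functor $\A\to\s$ is \emph{negligible} if it lies in the localizing class generated by $\N_n(\A)$ and the functors with cellular values. A natural transformation is a \emph{near equivalence} if its cofiber is negligible. A transformation of functors to $\T$ is a near equivalence if it becomes one after applying $\Si$.
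\end{defn}

These notions depend on $n$, which is fixed. Let $\W\subset\Tf$ be the full subcategory of spaces equivalent to $\Sigma L$ with $L$ finite and connected. It contains the point and $S^2$, and it is closed under finite wedges and under joins with finite sets.

\begin{thm}\label{t:main}
For every functor $F:\Tf\to\s$, the restriction of $R_nF$ to $\W$ is negligible.
\end{thm}

The proof occupies the rest of the section.

\subsection{Negligible functors.}
Near equivalences satisfy two-out-of-three and are closed under colimits. We need three further formal properties.

\begin{lem}\label{l:formal}
Let $F:\A\to\s$ be negligible.
\begin{enumerate}
\item For any $G:\A\to\s$, the objectwise smash product $F\wedge G$ is negligible.
\item For any reduced functor $\phi:\A'\to\A$, the composite $F\circ\phi$ is negligible.
\item If $\A$ has finite coproducts, then $\Gamma_nF$ has cellular values.
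\end{enumerate}
\end{lem}

\begin{proof}
It is enough to check the generators. If $H$ is multireduced, so are $H(X_0,\dots,X_n)\wedge G(X_0)$ and $H(\phi X_0,\dots,\phi X_n)$, and $\Gamma_n$ annihilates the diagonal of $H$. If $F$ has cellular values, so do $F\wedge G$, $F\circ\phi$ and all $\perp^k_{n+1}F$, and hence so does $\Gamma_nF$.
\end{proof}

\begin{lem}\label{l:principal}
Let $N:\A\to\s$ be a reduced functor whose values are cellular and have $\pi_i=0$ for $i\le0$. Let $Y\to Z\to\Oi N$ be a fiber sequence of functors $\A\to\T$. Then $Y\to Z$ is a near equivalence.
\end{lem}

\begin{proof}
Put $M=\Sigma^{-1}N$, a reduced functor to connective spectra, and $H=\Oi M$. There is a fiber sequence
\[R_n(\Si\Oi)\circ M\to\Si H\to P_n(\Si\Oi)\circ M.\]
The left term is negligible by Lemma \ref{l:real}, Example \ref{e:real}(1) and Lemma \ref{l:formal}(2). By (G3), the right term has a finite filtration with layers $(\partial_r(\Si\Oi)\wedge M^{\wedge r})_{h\Sigma_r}$ for $1\le r\le n$, and these have cellular values. So $\Si H$ is negligible.

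For any $V:\A\to\T$, the inclusion $V\to V\times H$ has cofiber $V_+\wedge H$. It is a near equivalence by Lemma \ref{l:formal}(1). Hence so is $Y\to Y\times H^k$ for every $k$.

Since $\Oi N$ has connected values, $Y\to Z$ is surjective on components. Thus $Z$ is the realization of the \v Cech nerve of $Y\to Z$. This nerve has $k$-simplices $Y\times H^k$, and the degeneracies give a map to it from the constant simplicial object $Y$. That map is levelwise the near equivalence above, and its realization is $Y\to Z$.
\end{proof}

\begin{lem}\label{l:loops}
Let $Y\to Z$ be a near equivalence of reduced functors $\A\to\T$.
\begin{enumerate}
\item If $G:\T\to\s$ preserves filtered colimits, then $(P_nG)\circ Y\to(P_nG)\circ Z$ is a near equivalence.
\item If $Y$ and $Z$ have connected values, then $\Omega Y\to\Omega Z$ is a near equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
Changing one factor at a time and using Lemma \ref{l:formal}(1), we see that $\partial_rG\wedge Y^{\wedge r}\to\partial_rG\wedge Z^{\wedge r}$ is a near equivalence. So is the map on homotopy orbits, which are colimits. Now (1) follows from (G3).

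For (2), take $G=G_{S^1}=\Si\Omega$. By Example \ref{e:real}(2) and Lemma \ref{l:real}, $R_nG$ is negligible on connected spaces. So $(R_nG)\circ Y$ and $(R_nG)\circ Z$ are negligible, and (1) shows that $G\circ Y\to G\circ Z$ is a near equivalence.
\end{proof}

\subsection{Mapping spaces.}
In the next two statements, the variable $X$ ranges over the category of simply connected based spaces.

\begin{lem}\label{l:covers}
For $L\in\Tf$ and $m\geq1$, the natural map
\[\Map(L,X\cov m)_0\to\Map(L,X)_0\]
is a near equivalence.
\end{lem}

\begin{proof}
Since $X\cov1=X$, it suffices to treat $X\cov q\to X\cov{q-1}$ for $q\geq2$. This is the fiber of a natural map $X\cov{q-1}\to\Oi\Sigma^qH\pi_qX$. Mapping in $L$ gives a natural fiber sequence
\[Y=\Map(L,X\cov q)\to Z=\Map(L,X\cov{q-1})\to\Oi N,\]
where $N$ is the spectrum of maps from $\Si L$ to $\Sigma^qH\pi_qX$.

Let $J\subseteq\pi_1N$ be the image of $\pi_1Z$, and let $N'$ be the fiber of $\tau_{\geq1}N\to\Sigma H(\pi_1N/J)$. Then $N'$ is a reduced functor to $\HZ$-modules, with $\pi_1N'=J$ and $\pi_iN'=0$ for $i\le0$. A natural based map from a connected space to a $K(\pi,1)$ is determined by its effect on $\pi_1$. Therefore $Z_0\to(\Oi N)_0$ lifts naturally to the covering space $\Oi N'$.

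The fiber of the lift is a union of components of $Y$. It is connected, because the lift is surjective on $\pi_1$. We thus have a natural fiber sequence $Y_0\to Z_0\to\Oi N'$, and Lemma \ref{l:principal} applies.
\end{proof}

\begin{prop}\label{p:rep}
If $K=\Sigma L$ with $L\in\Tf$, then $R_nG_K$ is negligible on simply connected based spaces.
\end{prop}

\begin{proof}
Choose $m\geq\max(1,\dim K)$, and consider the map of fiber sequences
\[\begin{array}{ccccc}
(R_nG_K)(X\cov m)&\longrightarrow&G_K(X\cov m)&\longrightarrow&(P_nG_K)(X\cov m)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
(R_nG_K)(X)&\longrightarrow&G_K(X)&\longrightarrow&(P_nG_K)(X).
\end{array}\]
We have $\Map(K,X)=\Omega(\Map(L,X)_0)$. So the middle vertical map is a near equivalence by Lemmas \ref{l:covers} and \ref{l:loops}(2). The case $L=S^0$ of Lemma \ref{l:covers} says that $X\cov m\to X$ is a near equivalence, so the right vertical map is one by Lemma \ref{l:loops}(1). Hence the left vertical map is a near equivalence. Its source is negligible by Example \ref{e:real}(2), Lemma \ref{l:real} and Lemma \ref{l:formal}(2).
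\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $F':\T\to\s$ be the left Kan extension of $F|_\W$. It agrees with $F$ on $\W$. Since $\W$ is closed under joins with finite sets, $R_nF'$ agrees with $R_nF$ on $\W$. The coend formula writes $F'$ as a small colimit of functors
\[E\wedge\Map(K,-)_+\simeq E\vee(E\wedge G_K),\qquad E\in\s,\ K\in\W.\]
The construction $R_n$ annihilates constant functors. So by (G1), $R_nF'$ is a colimit of functors $E\wedge R_nG_K$. These are negligible on simply connected spaces by Proposition \ref{p:rep}, and hence on $\W$ by Lemma \ref{l:formal}(2).
\end{proof}

\section{A comparison of the two towers}

We now transfer Theorem \ref{t:main} to other categories, first with basepoints and then without, and deduce the identity theorem.

\subsection{The based comparison.}

\begin{thm}\label{t:compare}
Let $\C$ be a pointed category with finite colimits and $F:\C\to\s$ a functor. The fiber of $\Gamma_nF(Y)\to P_nF(Y)$ is $\HZ$-cellular if either
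\begin{enumerate}
\item $Y=\Sigma^2X$ for some $X\in\C$, or
\item $\C=\Tf$ and $Y$ is a simply connected co-H-space.
\end{enumerate}
In particular, if $\C$ is stable the fiber is $\HZ$-cellular at every object.
\end{thm}

\begin{proof}
We begin with (2). By \eqref{e:fiber}, the fiber is $\Gamma_nR_nF(Y)$. By Lemma \ref{l:gamma}(2), the restriction of $\Gamma_nR_nF$ to $\W$ is $\Gamma_n(R_nF|_\W)$. This has cellular values by Theorem \ref{t:main} and Lemma \ref{l:formal}(3). A simply connected co-H-space $Y$ is a homotopy retract of $\Sigma\Omega Y$ \cite{Ga}. If $Y$ is finite, the section factors through $\Sigma L$ for a finite connected subcomplex $L$ of a CW model of $\Omega Y$. So $Y$ is a retract of an object of $\W$, which proves (2).

For (1), put $\widetilde F(K)=F(K\wedge X)$ for $K\in\Tf$. By Lemma \ref{l:gamma}(2) and (G1), we have $\Gamma_nR_nF(\Sigma^2X)\simeq\Gamma_nR_n\widetilde F(S^2)$. This is cellular by (2).
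\end{proof}

\subsection{The unbased comparison.}
Let $\C$ have finite colimits, and let $F:\C_{/B}\to\s$. For $\beta:Y\to B$, let $\C_\beta$ be the category of factorizations of $\beta$. As in \cite{BJM}, $\Gamma_n^\beta F$ denotes $\Gamma_n$ of the restriction of $F$ to $\C_\beta$. The forgetful functor $\C_\beta\to\C_{/B}$ is reduced and preserves pushouts, so \eqref{e:fiber} gives a map $\Gamma_n^\beta F(Y)\to P_nF(Y)$ with fiber $\Gamma_n^\beta R_nF(Y)$.

The functor $U\mapsto Y*U$ from finite sets to $\C_\beta$ is reduced and preserves finite coproducts. So for every $G:\C_{/B}\to\s$, Lemma \ref{l:gamma}(2) gives
\begin{equation}\label{e:sets}
\Gamma_n^\beta G(Y)\simeq\Gamma_n\bigl(U\mapsto G(Y*U)\bigr)(\emptyset).
\end{equation}

\begin{ex}\label{e:counter}
Let $\C$ be unbased spaces, let $B$ be a point, and put $F(X)=\Si(\tau_{\le1}X)_+$, where $\tau_{\le1}$ is the Postnikov section. Let $Y$ be $\emptyset$ or $S^0$, and let $n\geq1$. Each $Y*U$ is a graph, so $F$ agrees on these objects with the $1$-excisive functor $\Si(-)_+$. By \eqref{e:sets}, $\Gamma_n^\beta F(Y)\simeq\Si Y_+$. On the other hand, the join of $Y$ with three nonempty finite sets is simply connected. Hence $T_n^kF(Y)$ is the sphere spectrum for $k\geq3$, and so is $P_nF(Y)$.

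This contradicts Theorems 6.9 and 6.13 of \cite{BJM} as stated. The step that fails is the equivalence $cr_{n+1}T_nF\simeq T_ncr_{n+1}F$ in the proof of their Lemma 6.11, since joins do not preserve coproducts in an unbased category. Their comparison for functors that commute with realizations does not use this step.
\end{ex}

Write $S_BX=X*\{0,1\}$ for the fiberwise suspension. The example concerns $\emptyset$ and $S_B\emptyset$. One more suspension is enough to make the error algebraic.

\begin{thm}\label{t:unbased}
Let $F:\C_{/B}\to\s$ be a functor, let $X\in\C_{/B}$, and let $\beta:Y=S_B^2X\to B$ be the structure map. Then the fiber of $\Gamma_n^\beta F(Y)\to P_nF(Y)$ is $\HZ$-cellular.
\end{thm}

\begin{proof}
For a finite unbased complex $K$, let $\psi(K)\in\C_{/B}$ be the colimit, formed under $X$, of the constant diagram on $K$ with value $B$. The functor $\psi$ is reduced and preserves pushouts, and $\psi(\emptyset)=X$. Therefore $\psi(S^1)=Y$, and $\psi(S^1*U)=Y*U$ naturally in the finite set $U$. Define $\widetilde F:\Tf\to\s$ by forgetting the basepoint and applying $F\circ\psi$. Give $S^1*U$ the basepoint of $S^1$. By \eqref{e:sets} and (G1), the fiber in question is $\Gamma_nD(\emptyset)$, where
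\[D(U)=R_nF(Y*U)\simeq R_n\widetilde F(S^1*U).\]
By Lemma \ref{l:formal}(3), it suffices to show that $D$ is negligible on finite sets.

Put $w(U)=(S^1*U)\cov1$. Then $w(\emptyset)$ is a point, and for $U\ne\emptyset$ the space $w(U)=S^1*U$ is a wedge of $|U|-1$ copies of $S^2$. So $w$ is a reduced functor to $\W$, and $(R_n\widetilde F)\circ w$ is negligible by Theorem \ref{t:main}. The cofiber $Q$ of $(R_n\widetilde F)\circ w\to D$ vanishes on nonempty sets. Hence $Q(U_0\amalg\dots\amalg U_n)$ is multireduced, and the fold map identifies its diagonal with $Q$. Thus $Q$ is negligible, and so is $D$.
\end{proof}

\subsection{An identity theorem.}
In what follows, finite wedges include the empty one.

\begin{thm}\label{t:identity}
Let $\C$ be a pointed category with finite colimits, let $X\in\C$, and let $E$ be a spectrum with $E\wedge\HZ\simeq *$. Suppose that a natural transformation $\alpha$ of functors $\C\to\s$ is an $E$-equivalence at every finite wedge of copies of $\Sigma^2X$. Then $P_n\alpha$ is an $E$-equivalence at $K\wedge X$ for all $n$ and all $K\in\Tf$.
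\end{thm}

\begin{proof}
Let $G(K)$ be the cofiber of $\alpha$ at $K\wedge X$, and put $F=E\wedge G$. By (G1), we must show that $P_nF\simeq *$ for all $n$. Let $W$ be a finite wedge of $2$-spheres. The functor $F$ vanishes on all such wedges, so $\Gamma_nF(W)\simeq *$. The fiber of $\Gamma_nF(W)\to P_nF(W)$ is $E\wedge\Gamma_nR_nG(W)$, which is trivial by Theorem \ref{t:compare}. Thus $P_nF(W)\simeq *$ for all $n$ and $W$. Every layer $D_rF$ then vanishes on wedges of $2$-spheres, and (G3) gives
\[\Sigma^{2r}\partial_rF\simeq cr_rD_rF(S^2,\dots,S^2)\simeq *.\]
So all layers vanish identically, as does $P_0F=F(*)$.
\end{proof}

There is a similar statement for functors to spaces. Let $v:\Sigma^dV\to V$ be a $v_h$ self-map of a finite complex of type $h\geq1$.

\begin{cor}
Let $\alpha$ be a natural transformation of functors $\Tf\to\T$ that induces an isomorphism on $v^{-1}\pi_*(-;V)$ at every finite wedge of $2$-spheres. Then every $P_n\alpha$ does so at every finite complex.
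\end{cor}

\begin{proof}
The telescopic functor $\Phi_v:\T\to\s$ has homotopy groups $v^{-1}\pi_*(-;V)$, preserves finite limits and sequential colimits, and has $T(h)$-local values \cite{Ku}. Hence $\Phi_vP_n\alpha\simeq P_n\Phi_v\alpha$. By Theorem \ref{t:identity}, this is a $T(h)$-equivalence between $T(h)$-local spectra.
\end{proof}

\section{Automatic excision for degree $n$ functors}

In this section $\C$ is a pointed category with finite colimits. We consider functors for which the error term of Theorem \ref{t:compare} is null as well as cellular.

\subsection{Functors to spectra.}

\begin{thm}\label{t:null}
Let $F:\C\to\s$ be a degree $n$ functor with $\HZ$-null values. Then
\begin{enumerate}
\item $F\circ\Sigma^2$ is $n$-excisive;
\item $T_n^2F\to P_nF$ is an equivalence;
\item $F(Y)\to P_nF(Y)$ is an equivalence for every $Y$ as in Theorem \ref{t:compare}.
\end{enumerate}
\end{thm}

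\begin{proof}
Since $F\simeq\Gamma_nF$, the spectrum $R_nF(Y)$ is cellular for $Y$ as in Theorem \ref{t:compare}. Let $\mathcal X$ be a strongly cocartesian $(n+1)$-cube. The cube $P_nF(\Sigma^2\mathcal X)$ is cartesian, so $F(\Sigma^2\mathcal X)$ and $R_nF(\Sigma^2\mathcal X)$ have the same total fiber. It is both null and cellular, which proves (1).

The functor $T_n^2F$ is a finite limit of functors $X\mapsto F(X*U*V)$ with $U$ and $V$ nonempty. Naturally in $X$, the object $X*U*V$ is the double suspension of a wedge of $(|U|-1)(|V|-1)$ copies of $X$. So $T_n^2F$ is $n$-excisive by (1), and (2) follows from (G1).

By (2), $P_nF$ has null values, and hence so does $R_nF$. Therefore $R_nF$ vanishes wherever it is cellular.
\end{proof}

\subsection{Functors to spaces.}
A functor to graded vector spaces has degree $n$ if its $(n+1)$st cross effect in the sense of \cite{EM} vanishes in every grading.

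\begin{thm}\label{t:spaces}
Let $F:\C\to\T$ be a functor such that $\widetilde H_*(F(-);\Fp)$ has degree $n$. Then the conclusions of Theorem \ref{t:null} hold for $\Si F/p$. In particular, $X\mapsto\Si F(\Sigma^2X)/p$ and $X\mapsto H\Fp\wedge F(\Sigma^2X)$ are $n$-excisive.
\end{thm}

\begin{proof}
Since $\C$ is pointed, the cubes that define cross effects split. Thus $cr_{n+1}\Si F(X_0,\dots,X_n)$ is a retract of a suspension spectrum, and its mod $p$ homology is the cross effect of $\widetilde H_*(F(-);\Fp)$. A connective spectrum with trivial mod $p$ homology has trivial mod $p$ reduction. So $\Si F/p$ has degree $n$. Its values are null by Example \ref{e:null}. The last assertion follows by smashing with $\HZ$.
\end{proof}

For a reduced functor $F:\Tf\to\T$, the assembly map is the adjoint of $X\to\Map(S^2,S^2\wedge X)\to\Map(F(S^2),F(S^2\wedge X))$.

\begin{cor}\label{c:wedge}
Let $F:\Tf\to\T$ preserve finite wedges. Then the assembly map $F(S^2)\wedge X\to F(S^2\wedge X)$ is a mod $p$ homology isomorphism for all $X\in\Tf$ and all primes $p$. If the values of $F$ have finitely generated homology groups, it is an equivalence.
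\end{cor}

\begin{proof}
After smashing with $H\Fp$, both sides are reduced $1$-excisive functors of $X$, by Theorem \ref{t:spaces}. The map is an equivalence at $S^0$, and so at every finite complex. Under the finiteness hypothesis it is therefore an integral homology isomorphism.

It remains to see that $W=F(S^2\wedge X)$ is simply connected, since the case $X=S^0$ then covers the source as well. The space $W$ has a homotopy commutative comultiplication $W\to W\vee W$. The interchange map fixes only the basepoint of $\pi_0W\vee\pi_0W$, so $W$ is connected. It fixes only the identity of the free product $\pi_1W*\pi_1W$, so $\pi_1W$ is trivial.
\end{proof}

The theorem also restricts which algebraic functors can be realized by spaces.

\begin{cor}
Let $\mathcal B$ be an ordinary additive category and $F$ a functor from $\mathcal B$ to unbased spaces. If $H_*(F(-);\Fp)$ has degree $n$ for some $n$, then $F(0)\to F(A)$ is a mod $p$ homology isomorphism for every $A\in\mathcal B$.
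\end{cor}

\begin{proof}
Define $\lambda:\Tf\to\mathcal B$ by $\lambda(X)=(H_2(X;\mathbb Z)/\text{torsion})\otimes A$. It takes wedges to sums. Put $G(X)=\Si F(\lambda X)_+/p$. By Theorem \ref{t:spaces}, $G(S^2)\simeq P_nG(S^2)$. The functor $\lambda$ vanishes on all iterated joins of $S^2$ with one or more nonempty finite sets, since they are $2$-connected. So $G(*)\to P_nG(S^2)$ is an equivalence, and hence so is $G(*)\to G(S^2)$.
\end{proof}

For $n=1$ this includes the nonexistence of functorial Moore spaces, which is known from Carlsson's work \cite{Ca}. For functors of the form $V\mapsto\operatorname{Map}(BV,Z)$ it parallels the nonrealization theorem of Gaudens and Schwartz \cite{GS}.

\section{Necessity of the hypotheses}

We finish by showing that the error term, the second suspension and the co-H condition in Theorem \ref{t:compare} are all needed.

\begin{ex}\label{e:sharp}
Let $n\geq1$.
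\begin{enumerate}
\item For an $\HZ$-module $M$, put $F(X)=M\wedge_{\HZ}H(H_2(X;\mathbb Z))$. This functor has degree $1$ and vanishes on $2$-connected spaces, so $P_nF\simeq *$. The fiber of $\Gamma_nF(S^2)\to P_nF(S^2)$ is $M$. Hence the two towers of every functor are $E$-equivalent on double suspensions if and only if $E\wedge\HZ\simeq *$.
\item The functor $X\mapsto K(\pi_1X,1)$ preserves wedges and vanishes on simply connected spaces. Its suspension spectrum $F$ has $\Gamma_nF(S^1)\simeq\Si S^1$ and $P_nF\simeq *$.
\end{enumerate}
\end{ex}

\begin{thm}\label{t:converse}
Let $X$ be a simply connected finite complex such that $X_{(p)}$ is not a co-H-space for some prime $p$. Then there is a wedge-preserving functor $N$ from $\Tf$ to finite based sets with $N(X)\ne *$. The functor $F=\Si N$ satisfies $\Gamma_nF\simeq F$ and $P_nF\simeq *$ for all $n\geq1$.
\end{thm}

We build $N$ from the action of self-maps on $V=\widetilde H_*(X;\Fp)$. Call a tuple $(a_1,\dots,a_k)$ of endomorphisms of $V$ \emph{realizable} if it is induced by the components of a map $X\to X^{\vee k}$. A realizable tuple remains so if we permute its entries or replace several entries by their sum. It also remains so if we replace an entry $a$ by $b_1a,\dots,b_la$, where $(b_1,\dots,b_l)$ is realizable. We call this last operation \emph{substitution}. The realizable endomorphisms form a finite monoid $M$, and all entries of a realizable tuple may be multiplied on the right by the same element of $M$.

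Say that an idempotent $e\in M$ is \emph{doubled} if $(e,e)$ is realizable. Zero is doubled. The identity is not: otherwise we would have a map $X\to X\vee X$ whose components are $p$-local equivalences, and composing with their inverses would make $X_{(p)}$ a co-H-space.

Fix an idempotent $e$ of least rank among those that are not doubled. The finite monoid $eMe$ has identity $e\ne0$, and its units are the elements that are invertible on $eV$. Every idempotent of $eMe$ other than $e$ has smaller rank, and so is doubled.

\begin{lem}\label{l:units}
Let $(a,b)$ be a realizable pair in $eMe$. Then $a$ and $b$ are not both units, and $a+b$ is a unit if and only if one of them is.
\end{lem}

\begin{proof}
If both were units, substituting their inverses would show that $(e,e)$ is realizable.

Suppose that neither is a unit but $a+b$ is. Multiplying on the right by $(a+b)^{-1}$, we may assume that $a+b=e$. Then $a$ and $b$ commute. Choose $k\geq1$ such that $a^k$ and $b^k$ are idempotent. They are not units, so they are doubled. By repeated substitution, the tuple of all words of length $2k$ in $a$ and $b$ is realizable, and its entries sum to $e$. Each such word $w$ satisfies $a^kw=w$ or $b^kw=w$. Substituting $(a^k,a^k)$ or $(b^k,b^k)$ accordingly replaces $w$ by two copies of itself. Summing the first copies and the second copies shows that $(e,e)$ is realizable, a contradiction.

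Finally, suppose that $a$ is a unit but $a+b$ is not. Multiplying on the right by $a^{-1}$, we may assume that $a=e$. Substituting $(e,b)$ repeatedly into the first entry, we realize $(e,b,\dots,b)$ with $p$ copies of $b$. Hence $(e+b,-b)$ is realizable. This is a pair of nonunits with sum $e$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:converse}]
For $Y\in\Tf$ and $f:X\to Y$, put
\[\sigma(f)=\{\,g\in[Y,X]\mid e(gf)_*e\text{ is a unit of }eMe\,\}.\]
Let $N(Y)$ be the set of all subsets $\sigma(f)$ of $[Y,X]$, based at the empty set, which is $\sigma$ of the constant map. It is finite, since $\sigma(f)$ depends only on $f_*$. For $u:Y\to Y'$ we have $\sigma(uf)=\{g\mid gu\in\sigma(f)\}$, so $\sigma(f)\mapsto\sigma(uf)$ makes $N$ a functor on the homotopy category. We have $N(*)=*$, and $N(X)\neq *$ because $\mathrm{id}\in\sigma(\mathrm{id})$.

Let $f:X\to Y_1\vee Y_2$ have components $f_1,f_2$, and let $g=(g_1,g_2):Y_1\vee Y_2\to X$. The pair $(e(g_1f_1)_*e,\,e(g_2f_2)_*e)$ is realizable, with sum $e(gf)_*e$. By Lemma \ref{l:units}, at most one of $\sigma(f_1)$ and $\sigma(f_2)$ is nonempty, and $g\in\sigma(f)$ exactly when $g_1\in\sigma(f_1)$ or $g_2\in\sigma(f_2)$. Thus $\sigma(f)$ is the image of $\sigma(f_1)$ or of $\sigma(f_2)$. So $N(Y_1)\vee N(Y_2)\to N(Y_1\vee Y_2)$ is surjective, and the two projections show that it is injective.

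It follows that $F=\Si N$ has degree $1$. A based set with a comultiplication is a point, so $N$ vanishes on suspensions. Therefore $T_nF\simeq *$ and $P_nF\simeq *$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} W. Balderrama, \emph{Deformations of homotopy theories via algebraic theories}, arXiv:2108.06801.

\bibitem{BP} W. Balderrama and P. Pstr\c{a}gowski, \emph{Unstable synthetic deformations I: Malcev theories}, arXiv:2601.08802; \emph{II: Infinitesimal extensions}, arXiv:2601.08812.

\bibitem{BJM} K. Bauer, B. Johnson and R. McCarthy, \emph{Cross effects and calculus in an unbased setting}, with an appendix by R. Eldred, Trans. Amer. Math. Soc. 367 (2015), 6671--6718. Numbering follows arXiv:1101.1025.

\bibitem{Bo} A. K. Bousfield, \emph{Homotopical localizations of spaces}, Amer. J. Math. 119 (1997), 1321--1354.

\bibitem{Ca} G. Carlsson, \emph{A counterexample to a conjecture of Steenrod}, Invent. Math. 64 (1981), 171--174.

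\bibitem{DF} E. Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. 1622, Springer, 1996.

\bibitem{DKS} W. G. Dwyer, D. M. Kan and C. R. Stover, \emph{The bigraded homotopy groups $\pi_{i,j}X$ of a pointed simplicial space $X$}, J. Pure Appl. Algebra 103 (1995), 167--188.

\bibitem{EM} S. Eilenberg and S. Mac Lane, \emph{On the groups $H(\Pi,n)$, II}, Ann. of Math. 60 (1954), 49--139.

\bibitem{EHMM} R. Eldred, G. Heuts, A. Mathew and L. Meier, \emph{Monadicity of the Bousfield--Kuhn functor}, Proc. Amer. Math. Soc. 147 (2019), 1789--1796.

\bibitem{Ga} T. Ganea, \emph{Cogroups and suspensions}, Invent. Math. 9 (1970), 185--197.

\bibitem{GS} G. Gaudens and L. Schwartz, \emph{Applications depuis $K(\mathbb Z/p,2)$ et une conjecture de N. Kuhn}, Ann. Inst. Fourier 63 (2013), 763--772.

\bibitem{G3} T. G. Goodwillie, \emph{Calculus III: Taylor series}, Geom. Topol. 7 (2003), 645--711.

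\bibitem{HR} M. J. Hopkins and D. C. Ravenel, \emph{Suspension spectra are harmonic}, Bol. Soc. Mat. Mexicana (2) 37 (1992), 271--279.

\bibitem{JM} B. Johnson and R. McCarthy, \emph{Deriving calculus with cotriples}, Trans. Amer. Math. Soc. 356 (2004), 757--803.

\bibitem{Ku} N. J. Kuhn, \emph{A guide to telescopic functors}, Homology Homotopy Appl. 10 (2008), no. 3, 291--319.

\bibitem{HA} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{MO} A. Mauer-Oats, \emph{Algebraic Goodwillie calculus and a cotriple model for the remainder}, Trans. Amer. Math. Soc. 358 (2006), 1869--1895.

\bibitem{Ps} P. Pstr\c{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023), 553--681.

\end{thebibliography}

\end{document}
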